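\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\renewcommand{\S}{\mathcal{S}}

\title{The limit of the combinatorial Yamabe flow in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The long term behavior of the combinatorial Yamabe flow is determined for every triangulation of a closed three-manifold and every initial metric. When the flow is continued through degenerate tetrahedra, the normalized metric and the curvature both converge. The limiting curvature depends only on the triangulation and is given by a max-min formula. The flow finds a constant curvature metric whenever there is one. It is then shown that a solution whose tetrahedra never degenerate cannot collapse, so that Glickenstein's convergence theorem holds without its lower bound on the radii. Finally, a conjecture of Ge, Jiang and Shen on the existence of constant curvature metrics is disproved.
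\end{abstract}

\noindent\textit{Key words:} combinatorial Yamabe flow, sphere packing, scalar curvature, collapse, discrete Riemannian geometry

\section{Introduction}

Cooper and Rivin \cite{CR} defined a scalar curvature for sphere packing metrics on triangulated three-manifolds. Following the work of Chow and Luo \cite{CL} on surfaces, Glickenstein \cite{G1} used this curvature to define a combinatorial Yamabe flow. He proved that the curvature tends to a constant under two hypotheses: no tetrahedron ever degenerates, and each radius stays above a fixed fraction of the sum of the radii. The usual parabolic tools are of limited use for this flow, since its maximum principle holds only under additional assumptions \cite{G2}.

Xu \cite{Xu} extended the curvature to degenerate tetrahedra, in the manner of Bobenko--Pinkall--Springborn \cite{BPS} and Luo \cite{Luo}, and deduced global rigidity. Ge, Jiang and Shen \cite{GJS} used this extension to continue the flow for all time. They proved exponential convergence when all vertices have the same degree, and also when a nondegenerate constant curvature metric exists and the initial energy is small. They conjectured that a constant curvature metric, possibly degenerate, exists whenever the degrees differ by at most $10$. To our knowledge these are the strongest convergence results for the Euclidean flow. The reader may consult Ge--Hua \cite{GH} for hyperbolic background geometry and Ji \cite{Ji} for infinite triangulations.

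We shall make no assumption on the triangulation or on the initial metric. The normalized extended flow always converges, and its limit is a constant curvature metric if one exists (Theorem \ref{thm:metric}). If none exists, some of the normalized radii go to zero, possibly at several different rates. Our main result, Theorem \ref{thm:main}, says that in all cases the curvature converges at every vertex, with
\[
\lim_{t\to\infty}K_i(t)=\max_{W\ni i}Y(W).
\]
Here $Y(W)$ is a Yamabe invariant of the set of vertices $W$, obtained by making the spheres outside $W$ infinitely large. For the original flow, we show that the second of Glickenstein's hypotheses follows from the first (Theorem \ref{thm:real}). The conjecture of \cite{GJS} turns out to fail already when the degrees differ by $2$, which is the smallest possible nonzero difference (Theorem \ref{thm:example}).

Some of our tools come from other subjects. The relative entropy used in Section \ref{sec:const} is the standard Lyapunov function for Hessian Riemannian gradient flows of convex functions; see Alvarez--Bolte--Brahic \cite{ABB}. The decomposition of the vertices in Section \ref{sec:collapse} is modeled on Harder--Narasimhan filtrations, whose relation to divergent gradient flows is discussed by Hirai and Sakabe \cite{HS}. On surfaces, flows which converge to degenerate circle patterns were studied by Takatsu \cite{Ta}.

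\section{Geometric structures and solid angles}

Let $\S$ be a simplicial triangulation of a closed connected three-manifold, with vertex set $V=\S_0$ and set of tetrahedra $\S_3$. The degree $d_i$ is the number of tetrahedra containing the vertex $i$. A \emph{metric} is a map $r:V\to(0,\infty)$, and it gives the edge $\{i,j\}$ the length $r_i+r_j$. For $W\subset V$ we write $r_W$ for the restriction of $r$, and we put
\[
|r_W|=\sum_{i\in W}r_i,\qquad \Delta_W=\{\rho\in[0,\infty)^W:|\rho|=1\}.
\]
The Euclidean norm is denoted by $\|\cdot\|$.

Consider first one tetrahedron $\sigma=\{i,j,k,\ell\}$, and set $x_i=1/r_i$. It has a nondegenerate Euclidean realization exactly when
\[
Q_\sigma=(x_i+x_j+x_k+x_\ell)^2-2(x_i^2+x_j^2+x_k^2+x_\ell^2)>0
\]
(see \cite{CR,G1}). In that case $\alpha_i=\alpha_{i,\sigma}\in(0,2\pi)$ denotes the solid angle at $i$. As in \cite{GJS}, a metric is \emph{real} if every $Q_\sigma$ is positive and \emph{virtual} otherwise. With
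\[
w_\ell=\sqrt{x_ix_j+x_ix_k+x_jx_k},\qquad \xi_\ell=\frac{x_i+x_j+x_k-x_\ell}{2w_\ell},
\]
we have $Q_\sigma=4w_\ell^2(1-\xi_\ell^2)$.

Suppose that $Q_\sigma\le0$, and label the vertices so that $x_1\ge x_2\ge x_3\ge x_4$. Then $\xi_2,\xi_3,\xi_4$ are positive and $2w_1\xi_1\le 2x_3<2w_1$. Hence $\xi_1\le-1$ and $\xi_2,\xi_3,\xi_4\ge1$, and in particular $r_1$ is strictly the smallest radius. Following \cite{Xu}, we then define $\alpha_1=2\pi$ and $\alpha_2=\alpha_3=\alpha_4=0$.

\begin{lem}\label{lem:angle}
Let $[\xi]$ be the point of $[-1,1]$ nearest to $\xi$, and let $\phi_\ell=\arcsin[\xi_\ell]$.
\begin{enumerate}
\item[(a)] For all positive radii, $\alpha_i=2(\phi_j+\phi_k+\phi_\ell)-\pi$.
\item[(b)] If one radius is at most $1/7$ of each of the other three, then $Q_\sigma<0$.
\item[(c)] Let $J$ be a nonempty proper subset of $\sigma$. Suppose that $r_J=r'_J$ and that $r_j,r'_j\ge7\max_J r$ for $j\in\sigma\setminus J$. Then, with an absolute constant $C$,
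\[
|\alpha_i(r)-\alpha_i(r')|\le C\max_{j\in\sigma\setminus J}|\log r_j-\log r_j'|^{1/2}\qquad(i\in\sigma).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $Q_\sigma\le0$ this follows from the signs found above. For $Q_\sigma>0$ we use the sphere tangent to the six edges. By \cite[Section 4]{G1}, its radius is $\varrho=2/\sqrt{Q_\sigma}$, and its center projects to the incenter of the face opposite $\ell$ and has signed height $\varrho\,\xi_\ell$ over that face. The radius which meets the edge $\{i,j\}$ is perpendicular to it, and so makes signed angles $\phi_k$ and $\phi_\ell$ with the two faces at this edge. Thus the dihedral angle there is $\phi_k+\phi_\ell$. The solid angle is the sum of three dihedral angles minus $\pi$. (The equality of the sums of opposite dihedral angles, which this formula contains, is known; see \cite{HHL}.)

(b) Let $x=\max(x_2,x_3,x_4)$ and $x_1\ge7x$. Then $Q_\sigma=4w_1^2-(x_1-x_2-x_3-x_4)^2\le12x^2-16x^2<0$.

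(c) If $J$ has one element, the angles are constant by (b). Otherwise fix $j\in\sigma\setminus J$ and $\ell\in\sigma$. At least three of the four reciprocal radii are $\ge x_j$, and two of these occur in $w_\ell$, so $w_\ell\ge x_j$. Also $0\le x_j\,\partial(\log w_\ell)/\partial x_j\le1/2$. Therefore
\[
\Big|x_j\frac{\partial\xi_\ell}{\partial x_j}\Big|\le\frac12+\frac12|\xi_\ell|,
\]
and $[\xi_\ell]$ is a $1$-Lipschitz function of $\log r_j$ in the range considered. Now use (a) and the fact that $\arcsin$ is H\"older continuous with exponent $1/2$.
\end{proof}

Let $A(r)=\sum_{i\in\sigma}\alpha_ir_i$. This function is positive and homogeneous of degree one. We shall use the following known facts. They are due to \cite{CR,Ri,G2} on the region $Q_\sigma>0$ and to \cite{Xu,GJS} for the extension.

\begin{lem}\label{lem:concave}
The function $A$ is concave and of class $C^1$ on $(0,\infty)^4$, and $\partial A/\partial r_i=\alpha_i$. Where $Q_\sigma>0$ it is smooth, and the kernel of its Hessian is spanned by $r$.
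\end{lem}

Thus $A$ is nondecreasing in each variable, and
\begin{equation}\label{eq:super}
A(\rho)\le\sum_{i\in\sigma}\alpha_i(r)\rho_i\qquad\text{for all }r,\rho.
\end{equation}
Choosing degenerate $r$ in (\ref{eq:super}), we find
\begin{equation}\label{eq:min}
A(\rho)\le2\pi\min_\sigma\rho,\qquad\text{and hence}\qquad \alpha_i(r)\le\frac{2\pi\min_\sigma r}{r_i}.
\end{equation}
So $A$ extends continuously to $[0,\infty)^4$, with value zero on the boundary, and (\ref{eq:super}) holds for all $\rho\ge0$.

For nonempty $J\subset\sigma$, let $A(\rho,L)$ be the value of $A$ when the radii are $\rho\in[0,\infty)^J$ on $J$ and $L$ on $\sigma\setminus J$. Define
\[
A_J(\rho)=\lim_{L\to\infty}A(\rho,L).
\]
The limit is monotone. It is concave, homogeneous of degree one, and lies between $0$ and $2\pi\min_J\rho$. It is therefore continuous on $[0,\infty)^J$, and by Dini's theorem the convergence is uniform on compact sets.

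We now return to the whole complex. The total angle and the curvature at a vertex are
\[
\theta_i=\sum_{\sigma\ni i}\alpha_{i,\sigma},\qquad K_i=4\pi-\theta_i.
\]
They are continuous and scale invariant, and $0\le\theta_i\le M$, where $M=2\pi\max_i d_i$. For nonempty $W\subset V$ put
\[
\Phi_W(r)=\sum_{\sigma\cap W\ne\emptyset}A(r_\sigma),\qquad
F_W(\rho)=\sum_{\sigma\cap W\ne\emptyset}A_{\sigma\cap W}(\rho_{\sigma\cap W})\quad\big(\rho\in[0,\infty)^W\big).
\]
Note that $\partial\Phi_W/\partial r_i=\theta_i$ for $i\in W$. We write $F$ for $F_V=\Phi_V$. The average scalar curvature is
\[
\lambda(r)=\frac{\sum_i K_ir_i}{|r|}=4\pi-F(r/|r|).
\]

\begin{defn}
Let $\mu(W)=\max_{\Delta_W}F_W$. The \emph{Yamabe invariant} of $W$ is $Y(W)=4\pi-\mu(W)$.
\end{defn}

These numbers depend only on the triangulation. For instance $Y(\{i\})=4\pi-2\pi d_i$, while $Y(V)$ is the infimum of $\lambda$ over all metrics. The infimum over real metrics is the invariant studied in \cite{GJS}.

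We say that $W$ is \emph{$\delta$-separated} by $r$ if $r_i\le\delta r_j$ for all $i\in W$ and $j\notin W$. For $W=V$ this condition is vacuous.

\begin{lem}\label{lem:sep}
For every metric $r$ and every nonempty $W\subset V$,
\begin{equation}\label{eq:key}
\sum_{i\in W}\theta_ir_i\le\Phi_W(r)\le F_W(r_W)\le\mu(W)|r_W|.
\end{equation}
If $W$ is $\delta$-separated, then as $\delta\to0$, uniformly in $r$ and in $\rho\in\Delta_W$,
\begin{gather}
\Phi_W(r)=F_W(r_W)+o(|r_W|),\qquad
\sum_{j\notin W}r_j\frac{\partial\Phi_W}{\partial r_j}=o(|r_W|),\label{eq:sep1}\\
\sum_{i\in W}\theta_i(r)\rho_i\ge F_W(\rho)-o(1).\label{eq:sep2}
\end{gather}
\end{lem}

\begin{proof}
It suffices to treat one tetrahedron $\sigma$ with $J=\sigma\cap W\neq\emptyset$. Since the angles are nonnegative and $A$ is monotone, $\sum_{J}\alpha_ir_i\le A(r_\sigma)\le A_J(r_J)$. This gives (\ref{eq:key}).

The first part of (\ref{eq:sep1}) follows from homogeneity, monotonicity, and the uniform convergence of $A(\cdot,L)$ to $A_J$. Let $r'$ be obtained from $r$ by halving the radii outside $W$. By concavity,
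\[
0\le\tfrac12\sum_{j\in\sigma\setminus J}\alpha_jr_j\le A(r_\sigma)-A(r'_\sigma),
\]
and the right side is $o(|r_W|)$ by the first part.

Finally, (\ref{eq:super}) and (\ref{eq:min}) give $A(\rho_J,L)\le\sum_J\alpha_i\rho_i+6\pi\delta L$. Taking $L=\delta^{-1/2}$ proves (\ref{eq:sep2}).
\end{proof}

\section{Combinatorial Yamabe flow}

The flow is the system
\begin{equation}\label{eq:flow}
\frac{dr_i}{dt}=-K_ir_i.
\end{equation}
We call it the \emph{original flow} when it is restricted to real metrics, as in \cite{G1}, and the \emph{extended flow} otherwise. Multiplying a solution by $e^{4\pi t}$ changes neither the angles nor the normalized metric $p(t)=r(t)/|r(t)|$. In the proofs we shall always use the resulting equivalent form
\begin{equation}\label{eq:theta}
\frac{dr_i}{dt}=\theta_ir_i.
\end{equation}
Since $\theta$ is continuous and bounded, solutions exist for all $t\ge0$, as was shown in \cite{GJS}.

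The right side is not locally Lipschitz, but it satisfies a one-sided estimate in the variables $z_i=\sqrt{r_i}$. Fix $W$ and fix the radii $R$ outside $W$. For $y,z\in(0,\infty)^W$, let $z^2=(z_i^2)_{i\in W}$, and put $\theta_i'=\theta_i(y^2,R)$ and $\theta_i=\theta_i(z^2,R)$. Then
\begin{align}
\sum_{i\in W}(\theta_iz_i-\theta'_iy_i)(z_i-y_i)
&=\frac12\sum_{i\in W}(\theta_i-\theta'_i)(z_i^2-y_i^2)+\frac12\sum_{i\in W}(\theta_i+\theta'_i)(z_i-y_i)^2\notag\\
&\le M\|z-y\|^2,\label{eq:onesided}
\end{align}
because the first sum on the right is nonpositive by the concavity of $\Phi_W$. Equation (\ref{eq:theta}) reads $\dot z_i=\theta_iz_i/2$, so (\ref{eq:onesided}) with $W=V$ and Gronwall's inequality give the following. The hyperbolic counterpart is due to Ge and Hua \cite{GH}.

\begin{prop}
For each initial metric, the extended flow has exactly one solution on $[0,\infty)$.
\end{prop}

The normalized metric satisfies
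\begin{equation}\label{eq:mono}
\frac{dp_i}{dt}=\big(\theta_i-F(p)\big)p_i,\qquad
\frac{d}{dt}F(p)=\sum_{i\in V}p_i\big(\theta_i-F(p)\big)^2\ge0.
\end{equation}
The second formula is the monotonicity of the average curvature found in \cite{G1}.

\section{Convergence to constant curvature}\label{sec:const}

Since $F$ is concave with gradient $\theta$, a positive point of $\Delta_V$ has constant curvature if and only if it maximizes $F$ on $\Delta_V$. The constant is then $Y(V)$.

\begin{thm}\label{thm:metric}
For every solution of the extended flow, $p(t)$ converges to a point $p^\infty$ which maximizes $F$ on $\Delta_V$, and $\lambda(r(t))=Y(V)+O(1/t)$. Moreover:
\begin{enumerate}
\item[(a)] If $\S$ has a constant curvature metric, real or virtual, then $p^\infty$ is such a metric. If not, $p^\infty_i=0$ for some $i$.
\item[(b)] If $\S$ has a real constant curvature metric $\rho\in\Delta_V$, then $p(t)\to\rho$ exponentially fast.
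\end{enumerate}
\end{thm}

\begin{proof}
Let $\rho\in\Delta_V$ be any maximizer of $F$, and consider the relative entropy
\[
H_\rho(t)=\sum_{\rho_i>0}\rho_i\log\frac{\rho_i}{p_i(t)}.
\]
By Pinsker's inequality, $H_\rho\ge\frac12\|p-\rho\|^2$. By (\ref{eq:mono}) and (\ref{eq:super}),
\begin{equation}\label{eq:entropy}
\frac{dH_\rho}{dt}=F(p)-\sum_i\rho_i\theta_i\le F(p)-\mu(V)\le0.
\end{equation}
Since $F(p(t))$ is nondecreasing, integration gives $t\,\big(\mu(V)-F(p(t))\big)\le H_\rho(0)$. Hence every limit point $p^\infty$ of $p(t)$ is a maximizer, and we may take $\rho=p^\infty$. Then $H_\rho$ is nonincreasing and tends to zero along a sequence of times, so $p(t)\to p^\infty$.

If there is a positive maximizer $\rho$, the bound $H_\rho(t)\le H_\rho(0)$ keeps every $p_i(t)$ away from zero. So $p^\infty$ is positive exactly when some maximizer is positive, which is (a).

Suppose now that $\rho$ is real. By Lemma \ref{lem:concave}, a null vector of the Hessian of $F$ at $\rho$ is proportional to $\rho$ on each tetrahedron, and hence on all of $V$. Thus the Hessian is negative definite along $\Delta_V$, and by concavity $\rho$ is the only maximizer. So $p(t)\to\rho$. Near $\rho$ we have $\mu(V)-F(p)\ge c\|p-\rho\|^2\ge c'H_\rho$ with $c,c'>0$, and (\ref{eq:entropy}) shows that $H_\rho$ decays exponentially.
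\end{proof}

\section{Collapse and the limiting curvature}\label{sec:collapse}

When $p^\infty$ lies on the boundary of $\Delta_V$, it does not determine the limit of the curvature, because the angles do not extend continuously to the boundary. In this section we find that limit.

\begin{thm}\label{thm:main}
For every triangulation, every solution of the extended flow (\ref{eq:flow}), and every vertex $i$,
\[
\lim_{t\to\infty}K_i(t)=K_i^\infty:=\max_{W\ni i}Y(W).
\]
In particular, $r_i(t)=\exp\big(-K_i^\infty t+o(t)\big)$.
\end{thm}

In terms of (\ref{eq:theta}), we must show that $\theta_i(t)$ tends to $\theta_i^\infty=\min_{W\ni i}\mu(W)$. We begin with time averages.

Set $W_1=V$. If $W_a$ is nonempty, choose a maximizer $\rho^a$ of $F_{W_a}$ on $\Delta_{W_a}$ whose support $V_a$ is minimal under inclusion. Put $\mu_a=\mu(W_a)$ and $W_{a+1}=W_a\setminus V_a$. The sets $V_a$ form a partition of $V$. Let
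\[
e_a(t)=\sum_{i\in V_a}\ \sum_{\sigma\ni i,\ \sigma\cap W_{a+1}\ne\emptyset}\alpha_{i,\sigma}(t)\ \ge0.
\]

\begin{prop}\label{prop:avg}
We have $\theta_i^\infty=\mu_a$ for $i\in V_a$. Along any solution of (\ref{eq:theta}),
\[
\frac1t\log r_i(t)\to\theta_i^\infty\qquad\text{and}\qquad\frac1t\int_0^te_a\to0.
\]
\end{prop}

\begin{proof}
Take any sequence of times going to infinity along which all the averages $\frac1t\int_0^t\alpha_{i,\sigma}$ converge, and call the limits $\bar\alpha_{i,\sigma}$. Along this sequence, $\frac1t\log r_i$ tends to $\bar\theta_i=\sum_\sigma\bar\alpha_{i,\sigma}$. By (\ref{eq:key}) we have $\frac{d}{dt}\log|r_W|\le\mu(W)$, so
\begin{equation}\label{eq:upper}
\bar\theta_i\le\mu(W)\qquad\text{whenever }i\in W.
\end{equation}
Averaging (\ref{eq:super}) gives $A(\rho)\le\sum_{i\in\sigma}\bar\alpha_{i,\sigma}\rho_i$ for all $\rho\ge0$.

We claim that $\bar\alpha_{j,\sigma}=0$ whenever $j\notin W_a$ and $\sigma$ meets $W_a$. This is vacuous for $a=1$. Assume it for some $a$. Letting the radii outside $W_a$ go to infinity in the averaged inequality, we obtain
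\begin{equation}\label{eq:tet}
A_{\sigma\cap W_a}(\rho^a)\le\sum_{i\in\sigma\cap W_a}\bar\alpha_{i,\sigma}\rho^a_i
\end{equation}
for each $\sigma$ meeting $W_a$. Summing over $\sigma$ and using (\ref{eq:upper}),
\[
\mu_a\le\sum_{i\in V_a}\bar\theta_i\rho^a_i\le\mu_a.
\]
Hence $\bar\theta_i=\mu_a$ on $V_a$, and each inequality (\ref{eq:tet}) is an equality. If $\sigma$ meets $W_{a+1}$, then $\rho^a$ vanishes at a vertex of $\sigma$ and the left side of (\ref{eq:tet}) is zero. Thus $\bar\alpha_{i,\sigma}=0$ for $i\in\sigma\cap V_a$, and the claim holds for $a+1$.

For $i\in V_a$, equality holds in (\ref{eq:upper}) with $W=W_a$, so $\bar\theta_i=\mu_a=\theta_i^\infty$. The claim shows that the averages of $e_a$ tend to zero along the sequence. Since the sequence was arbitrary, the proposition follows.
\end{proof}

To remove the averaging, we look at the flow on one scale at a time. For nonempty $B\subset W\subset V$, let $\mu(B,W)$ be the maximum of $F_W$ over the points of $\Delta_W$ supported in $B$. Let $\Gamma$ be the finite set of all these numbers. It contains every $\theta^\infty_i$.

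Let $t_n\to\infty$. After passing to a subsequence, all ratios $r_i(t_n)/r_j(t_n)$ converge in $[0,\infty]$. We put $i$ and $j$ in the same \emph{cluster} if this limit is finite and positive. Fix a cluster $B$, and let $W$ consist of $B$ and the vertices $i$ with $r_i(t_n)/r_j(t_n)\to0$ for $j\in B$. Each $\log r_i$ is an $M$-Lipschitz function of time. So, uniformly for bounded $s$, the set $W$ is $\delta_n$-separated at time $t_n+s$, with $\delta_n\to0$. Define
\[
p^n(s)=\frac{r_W(t_n+s)}{|r_W(t_n+s)|},\qquad
m_n(s)=\frac{d}{ds}\log|r_W(t_n+s)|=\sum_{i\in W}p^n_i(s)\,\theta_i(t_n+s).
\]
By the Arzel\`a--Ascoli theorem, a further subsequence of the $p^n$ converges locally uniformly on $\mathbb R$ to a curve $p^*(s)\in\Delta_W$, and the support of $p^*(s)$ is $B$ for each $s$. We pass to this subsequence and put
\[
g(s)=F_W(p^*(s)).
\]

\begin{lem}\label{lem:cluster}
The functions $m_n$ converge locally uniformly to $g$. The function $g$ is nondecreasing, and $g(-\infty)\in\Gamma$.
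\end{lem}

\begin{proof}
Let $g_n(s)$ be the value of $\Phi_W(r)/|r_W|$ at time $t_n+s$. By (\ref{eq:sep1}) and Euler's identity for $\Phi_W$, both $g_n$ and $m_n$ tend to $g$ locally uniformly. Using (\ref{eq:sep1}) again, and the fact that the terms in its second sum are nonnegative, we find
\[
g_n'=\sum_{i\in W}p_i^n\theta_i^2-g_nm_n+o(1)=v_n+o(1),\qquad\text{where}\quad v_n=\sum_{i\in W}p^n_i(\theta_i-m_n)^2.
\]
Hence $\int_s^{s'}v_n\to g(s')-g(s)$, and $g$ is nondecreasing.

Since $g$ is bounded, $\gamma=g(-\infty)$ exists and $g(-k)-g(-k-1)\to0$ as $k\to\infty$. We can therefore choose $s_k\in[-k-1,-k]$ and $n_k$ so large that
\[
v_{n_k}(s_k)\to0,\qquad m_{n_k}(s_k)\to\gamma,\qquad F_W(p^{n_k}(s_k))\to\gamma,
\]
and so that $W$ is $(1/k)$-separated at time $t_{n_k}+s_k$. We may assume that $p^{n_k}(s_k)$ converges to a point $q$, with support $B'$. Then $\theta_i(t_{n_k}+s_k)\to\gamma$ for $i\in B'$. By (\ref{eq:sep2}), $F_W(\rho)\le\gamma$ for all $\rho\in\Delta_W$ supported in $B'$. Since $F_W(q)=\gamma$, we get $\gamma=\mu(B',W)$.
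\end{proof}

The next lemma turns this information into a statement about a single time. It does not follow from equicontinuity of the curvature, which is not available: when $J$ has two elements, $A_J(\rho)=2\pi\min_J\rho$ is not differentiable. We use instead the classical fact that the speed of the gradient flow of a semiconcave function cannot increase quickly (compare \cite{Br}).

\begin{lem}\label{lem:point}
If $g$ is equal to a constant $\mu$ on $[-1,0]$, then $\theta_i(t_n)\to\mu$ for each $i\in B$.
\end{lem}

\begin{proof}
Note that $0\le\mu\le M$. In this proof $n$ is large, and all constants depend only on $\S$. For $s\in[-1,0]$ define
\[
z_i(s)=\Big(\frac{e^{-\mu s}r_i(t_n+s)}{|r_W(t_n)|}\Big)^{1/2}\quad(i\in W),\qquad
R_j(s)=\frac{e^{-\mu s}r_j(t_n+s)}{|r_W(t_n)|}\quad(j\notin W).
\]
Then $\|z(s)\|\le C$ and $\dot z_i=\frac12\big(\theta_i(z^2,R(s))-\mu\big)z_i$. Freeze the large radii by setting
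\[
f(y)=\tfrac14\big(\Phi_W(y^2,R(0))-\mu\|y\|^2\big),\qquad y\in(0,\infty)^W.
\]
We have $\partial f/\partial y_i=\frac12\big(\theta_i(y^2,R(0))-\mu\big)y_i$. So $\|\nabla f(y)\|\le C\|y\|$, and by (\ref{eq:onesided}),
\begin{equation}\label{eq:semi}
\langle\nabla f(y)-\nabla f(y'),\,y-y'\rangle\le C\|y-y'\|^2.
\end{equation}
Since $|\log R_j(s)-\log R_j(0)|\le M|s|$, Lemma \ref{lem:angle}(c) gives
\begin{equation}\label{eq:holder}
\|\dot z(s)-\nabla f(z(s))\|\le C|s|^{1/2}.
\end{equation}

For $0<h\le1$ let
\[
\beta(h)=\frac{f(z(0))-f(z(-h))}{h}.
\]
Let $y(s)$ solve $\dot y=\nabla f(y)$ on $[-h,0]$ with $y(-h)=z(-h)$. This solution exists, and stays positive and bounded, because $|\dot y_i|\le My_i$. By (\ref{eq:semi}), (\ref{eq:holder}) and Gronwall's inequality, $\|y-z\|\le Ch^{3/2}$ on $[-h,0]$. Therefore $|f(y)-f(z)|\le Ch^{3/2}$, and since $\frac{d}{ds}f(y)=\|\dot y\|^2$,
\[
\beta(h)=\frac1h\int_{-h}^0\|\dot y\|^2+O(h^{1/2}),\qquad
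\beta(h/2)=\frac2h\int_{-h/2}^0\|\dot y\|^2+O(h^{1/2}).
\]
Applying (\ref{eq:semi}) to $y$ and its small time translates shows that $e^{-Cs}\|\dot y(s)\|$ is nonincreasing. So $\|\dot y(s')\|^2\le\|\dot y(s)\|^2+Ch$ for $s\le s'$ in $[-h,0]$, and we conclude that
\[
\beta(h/2)\le\beta(h)+Ch^{1/2}.
\]

Now add these inequalities for $h,h/2,h/4,\dots$. Since $\beta(0^+)=\|\nabla f(z(0))\|^2$, the result is
\[
\frac14\sum_{i\in W}p_i^n(0)\big(\theta_i(t_n)-\mu\big)^2\le\beta(h)+Ch^{1/2}.
\]
For fixed $s\in[-1,0]$, (\ref{eq:sep1}) gives
\[
f(z(s))=\tfrac14\|z(s)\|^2\big(F_W(p^n(s))-\mu+o(1)\big),
\]
which tends to zero as $n\to\infty$ by hypothesis. Thus $\beta(h)\to0$ for fixed $h$. Let $n\to\infty$ and then $h\to0$. The lemma follows because $p^n_i(0)$ has a positive limit for $i\in B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:avg}, vertices in the same cluster always have the same value of $\theta^\infty$. We first find long intervals on which $\theta$ is close to $\theta^\infty$, and then show that $\theta$ cannot move away afterwards.

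\emph{Step 1.} Let $\pi_a(t)=r_{V_a}(t)/|r_{V_a}(t)|$, regarded as a point of $\Delta_{W_a}$. We estimate $\sum_{V_a}\theta_ir_i$ one tetrahedron at a time. The tetrahedra which meet $W_{a+1}$ contribute at most $e_a|r_{V_a}|$. Any other tetrahedron meeting $V_a$ has $\sigma\cap W_a=\sigma\cap V_a$, and it contributes at most $A_{\sigma\cap W_a}(r_{\sigma\cap V_a})$. Hence
\begin{equation}\label{eq:q}
q_a(t):=\mu_a+e_a-\frac{d}{dt}\log|r_{V_a}|\ \ge\ \mu_a-F_{W_a}(\pi_a)\ \ge\ 0.
\end{equation}
By Proposition \ref{prop:avg}, the time averages of the nonnegative function $E=\sum_a(e_a+q_a)$ tend to zero. So there are times $T_n\ge3n$ with $\int_{T_n-2n}^{T_n}E\le1/n$. We claim that
\begin{equation}\label{eq:good}
\sup_{T_n-n\le t\le T_n}\ \max_i|\theta_i(t)-\theta_i^\infty|\to0.
\end{equation}

It suffices to show that any sequence $t_n\in[T_n-n,T_n]$, with $n$ running through any infinite set, has a subsequence along which $\theta(t_n)\to\theta^\infty$. Pass to a subsequence for which the construction preceding Lemma \ref{lem:cluster} applies to every cluster. By (\ref{eq:q}), for each $a$ there are $t_n'\in[t_n-1,t_n]$ with $F_{W_a}(\pi_a(t'_n))\to\mu_a$. Every limit point of $\pi_a(t'_n)$ is then a maximizer supported in $V_a$, and by minimality its support is all of $V_a$. So each $V_a$ lies in a single cluster.

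A cluster $B$ is therefore a union of sets $V_a$ with a common value $\mu_a=\mu$. For each of these,
\[
\int_{t_n-1}^{t_n}\Big|\frac{d}{dt}\log|r_{V_a}|-\mu\Big|\,dt\le\int_{t_n-1}^{t_n}E\,dt\to0.
\]
The radii in $W\setminus B$ are negligible compared with those in $B$, so $|r_W(t_n+s)|/|r_W(t_n)|\to e^{\mu s}$ for $s\in[-1,0]$. By Lemma \ref{lem:cluster}, this means that $\int_0^sg=\mu s$. Thus $g=\mu$ on $[-1,0]$, and Lemma \ref{lem:point} gives $\theta_i(t_n)\to\theta_i^\infty$ on $B$. This proves (\ref{eq:good}).

\emph{Step 2.} Suppose that $\theta(t)$ does not converge to $\theta^\infty$. Then there is $\varepsilon>0$ such that $\max_i|\theta_i-\theta_i^\infty|\ge\varepsilon$ at arbitrarily late times. We may take $\varepsilon$ smaller than the distance between any two distinct elements of $\Gamma$. For large $n$, let $t_n$ be the first such time after $T_n$. By (\ref{eq:good}),
\[
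\max_i|\theta_i-\theta_i^\infty|\le\varepsilon\quad\text{on }[t_n-n,t_n],\qquad\text{with equality at }t_n.
\]
Pass to a subsequence as before. Let $B$ be any cluster, and let $\mu\in\Gamma$ be the value of $\theta^\infty$ on $B$.

Since $g=\lim m_n$ and $p^*$ is supported in $B$, we have $|g(s)-\mu|\le\varepsilon$ for all $s\le0$. As $g(-\infty)\in\Gamma$, it follows that $g(-\infty)=\mu$. So $g\ge\mu$ by monotonicity. On the other hand, (\ref{eq:sep2}) at the times $t_n$ gives $\mu(B,W)\le\mu+\varepsilon$. As $\mu(B,W)\in\Gamma$, we get $g\le\mu(B,W)\le\mu$.

Thus $g$ is identically $\mu$, and Lemma \ref{lem:point} shows that $\theta_i(t_n)\to\theta^\infty_i$ on $B$. This holds for every cluster, which contradicts the equality at $t_n$.
\end{proof}

We obtain a criterion which resembles Thurston's inequalities for circle packings, as they appear in \cite{CL}.

\begin{cor}\label{cor:crit}
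The curvatures converge to a common constant, for one and hence for every initial metric, if and only if $Y(W)\le Y(V)$ for all nonempty $W\subset V$. These inequalities are necessary for the existence of a real or virtual constant curvature metric. If they are strict for all $W\ne V$, then such a metric exists.
\end{cor}

\begin{proof}
We have $K_i^\infty\ge Y(V)$ for all $i$, with equality on $V_1$. So the first statement follows from Theorem \ref{thm:main}. The second follows by starting the flow at the constant curvature metric. For the third, suppose that $V_1\neq V$. Then on $V_2$ we would have $K^\infty_i=Y(W_2)<Y(V)$, which is impossible. So the maximizer $\rho^1$ is positive.
\end{proof}

\section{Long term existence}

We turn to the original flow. In \cite{G1} a solution is called \emph{nonsingular} if it is real for all $t\ge0$ and the $p_i(t)$ have a positive lower bound. The classification given there allows for solutions which are real for all time and have some $p_i\to0$. We show that there are none.

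Let $D$ be the diameter of the dual graph of $\S$, in which two tetrahedra are adjacent if they share a triangle. Let $\#\S_3$ be the number of tetrahedra.

\begin{thm}\label{thm:real}
Every solution of the original flow, on its maximal interval $[0,T)$, satisfies
\[
p_i(t)\ge\frac{4\pi-\lambda(r(0))}{2\pi\,7^{D}\,\#\S_3}>0\qquad(i\in V).
\]
Consequently exactly one of the following holds.
\begin{itemize}
\item $T<\infty$, and $Q_\sigma\to0$ as $t\nearrow T$ for some $\sigma\in\S_3$.
\item The solution is nonsingular, and $p(t)$ converges to a metric of constant curvature $Y(V)$ for which every $Q_\sigma\ge0$.
\end{itemize}
\end{thm}

\begin{proof}
By (\ref{eq:mono}), $F(p(t))\ge F(p(0))=4\pi-\lambda(r(0))>0$. By (\ref{eq:min}), at each time some tetrahedron $\sigma$ satisfies
\[
\min_\sigma p\ge\frac{F(p(0))}{2\pi\,\#\S_3}.
\]
If a nondegenerate tetrahedron $\sigma'$ shares a triangle with $\sigma$, then $\min_{\sigma'}p\ge\frac17\min_\sigma p$ by Lemma \ref{lem:angle}(b). Following paths in the dual graph gives the estimate.

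The solution agrees with the extended flow on $[0,T)$. If $T<\infty$, the extended solution must be virtual at time $T$, which is the first alternative. If $T=\infty$, the estimate shows that the limit $p^\infty$ of Theorem \ref{thm:metric} is positive, and we have the second.
\end{proof}

The first alternative can occur even when a real constant curvature metric exists. So Theorem \ref{thm:metric}(b) is false without the extension.

\begin{exmp}
Let $\S$ be the join of two cycles of length $N$, with tetrahedra $\{a_i,a_{i+1},b_j,b_{j+1}\}$. Equal radii give a real metric of constant curvature. If $x_i$ and $y_j$ are the reciprocal radii at $a_i$ and $b_j$, then
\[
Q=2(x_i+x_{i+1})(y_j+y_{j+1})-(x_i-x_{i+1})^2-(y_j-y_{j+1})^2.
\]
Fix a small $\varepsilon>0$, and put $x_1=3+2\sqrt3$ and $x_2=y_1=y_2=1$. For large $N$, choose the remaining $x_i\in[\varepsilon,x_1]$ and $y_j\in(1,1/\varepsilon]$ so that consecutive terms other than $x_1,x_2$ differ by at most $\varepsilon$. We can arrange that $x_i=\varepsilon$ and $y_j=1/\varepsilon$, except for a number of indices which is bounded independently of $N$.

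For $i\ne1$ we have $Q\ge8\varepsilon-2\varepsilon^2>0$. For $i=1$ we have
\[
Q=2(x_1+x_2)(y_j+y_{j+1}-2)-(y_j-y_{j+1})^2.
\]
Thus $Q$ vanishes for $\sigma=\{a_1,a_2,b_1,b_2\}$ and is positive for all other tetrahedra.

By (\ref{eq:min}), $\theta_{a_1}\le4\pi x_1\varepsilon N+O(1)$ as $N\to\infty$. By Lemma \ref{lem:angle}(a), the first angle of the tetrahedron with reciprocal radii $(1,1,\varepsilon,\varepsilon)$ tends to $\pi$ as $\varepsilon\to0$. So $\theta_{b_1}\ge N-O(1)$ for small $\varepsilon$. Along (\ref{eq:theta}),
\[
\frac{dQ_\sigma}{dt}=-2\sum_{v\in\sigma}\Big(\sum_{u\in\sigma}\frac1{r_u}-\frac2{r_v}\Big)\frac{\theta_v}{r_v}.
\]
At our metric the factor in parentheses is negative only for $v=a_1$. Hence $dQ_\sigma/dt\le C\theta_{a_1}-c\,\theta_{b_1}$ with absolute constants $C,c>0$. This is negative for small $\varepsilon$ and large $N$. Solving backward for a short time from this metric, by Peano's theorem, gives a real solution which degenerates in finite time.
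\end{exmp}

\section{Triangulations of nearly constant degree}

If all degrees are equal, then equal radii give constant curvature \cite{G1}. Conjecture 1 of \cite{GJS} asserts that a real or virtual constant curvature metric exists whenever $|d_i-d_j|\le10$ for all $i,j$. The link of a vertex with $\nu$ neighbors has $2\nu-4$ triangles, so all degrees are even. The following result is therefore the strongest possible failure of the conjecture.

\begin{thm}\label{thm:example}
For every sufficiently large even $d$ there is a triangulation of $S^3$, all of whose degrees are $d$ or $d-2$, which has no real or virtual metric of constant curvature. On this triangulation, every solution of the original flow degenerates in finite time, and the limiting curvature of the extended flow is not constant.
\end{thm}

\begin{proof}
By Corollary \ref{cor:crit} and Theorem \ref{thm:real}, it is enough to construct a triangulation with a set $W$ such that $\mu(W)<\mu(V)$.

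Write $d=2n-6$. We start from the boundary of the cyclic $4$-polytope with vertex set $\mathbb Z_n$. Its tetrahedra are the four-element sets $\{a,a+1,b,b+1\}$, and any two vertices are adjacent \cite{Zi}. So all degrees are $d$.

The link of the edge $\{i,i+2\}$ is the boundary of the triangle $\{i-1,i+1,i+3\}$. This triangle is not a face, since it contains no two consecutive vertices. We can therefore delete the edge by a bistellar move, replacing the three tetrahedra around it by two. After this move, the link of $\{i,i+3\}$ is the boundary of the missing triangle $\{i-1,i+1,i+4\}$, so this edge can be deleted as well, and so on. For $k\le3$, let $R(i,k)$ be the operation which deletes $\{i,i+2\},\dots,\{i,i+k+1\}$ in this order. It creates no edges, and it only removes or creates simplices inside the interval $[i-1,i+k+2]$. Let $L(i,k)$ be its mirror image, with interval $[i-k-2,i+1]$. Operations whose intervals have at most two consecutive vertices in common do not interfere with each other.

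Let $X$ be obtained by applying $L(0,3)$, $R(1,3)$, $L(12,3)$ and $R(13,3)$. The tetrahedron $\tau=\{0,1,12,13\}$ survives. Each of its vertices loses three neighbors, and twelve other vertices lose one each. Let $X'$ be obtained from a second copy of $X$ by also applying $R(i,1)$ for $i=20,25,30,\dots$ with $i\le n-9$.

Remove the interior of $\tau$ from $X$ and from $X'$. Join the two resulting boundary spheres by the boundary of the four-dimensional cross-polytope with two opposite facets removed. This neck has $14$ tetrahedra, and it gives each of its eight vertices three new neighbors. The result is a triangulation of $S^3$ in which all degrees are $d$ or $d-2$. Let $U$ and $W$ be the vertex sets of $X$ and $X'$. The degree is $d-2$ at twelve vertices of $U$ and at $2n/5+O(1)$ vertices of $W$.

Let $\alpha_0$ be the solid angle of a regular tetrahedron. Evaluating $F$ at the point which is $1/n$ on $U$ and $0$ on $W$, we get
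\begin{equation}\label{eq:lower}
\mu(V)\ge\frac{4\alpha_0}{n}\,\#\{\sigma:\sigma\subset U\}=\alpha_0d-O(1/n).
\end{equation}

To estimate $\mu(W)$, we use the fact that for some absolute $c>0$,
\[
A(\rho)\le\alpha_0|\rho|-c\sum_{i<j}(\sqrt{\rho_i}-\sqrt{\rho_j})^2\qquad\big(\rho\in[0,\infty)^4\big).
\]
Indeed, by homogeneity we may assume $|\rho|=1$. On this simplex, Lemma \ref{lem:concave} shows that $\alpha_0-A$ is convex and has a nondegenerate minimum with value zero at the barycenter. The inequality follows near the barycenter from Taylor's theorem, and elsewhere from compactness.

Each edge of $X'$ lies in a tetrahedron contained in $W$, and each vertex of $W$ is adjacent to all but at most three of the others. So for $\rho\in\Delta_W$, the sum of $(\sqrt{\rho_i}-\sqrt{\rho_j})^2$ over the edges of $X'$ is at least $n-(\sum\sqrt{\rho_i})^2-3$. Each tetrahedron of the neck contributes at most $2\pi\max\rho$ to $F_W$. Therefore
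\begin{equation}\label{eq:FW}
F_W(\rho)\le\alpha_0\sum_{i\in W}d_i\rho_i+28\pi\max\rho-c\Big(n-3-\Big(\sum_{i\in W}\sqrt{\rho_i}\Big)^2\Big).
\end{equation}

Suppose that $\mu(W)\ge\mu(V)$ for infinitely many $n$, and let $\rho$ maximize $F_W$. By (\ref{eq:lower}) and (\ref{eq:FW}), $n-(\sum\sqrt{\rho_i})^2$ is bounded along these $n$. Hence
\[
\sum_{i\in W}\big(\sqrt{\rho_i}-n^{-1/2}\big)^2=2-2\sum_{i\in W}\sqrt{\rho_i/n}\to0,
\]
and the Cauchy--Schwarz inequality gives $\sum|\rho_i-1/n|\to0$. Thus $\max\rho\to0$ and $\sum d_i\rho_i=d-4/5+o(1)$. The last term of (\ref{eq:FW}) came from a sum of squares and can be dropped, so
\[
\mu(W)\le\alpha_0(d-4/5)+o(1).
\]
This contradicts (\ref{eq:lower}).
\end{proof}

\section{Further Remarks}

Each $Y(W)$ is the value of a finite-dimensional convex program. The proof of Proposition \ref{prop:avg} shows that $K^\infty$ can be found by solving at most one such program per vertex, without running the flow or examining every subset. We do not have a closed combinatorial formula for these numbers in general.

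The proof of Theorem \ref{thm:main} gives no rate for the convergence of the curvature at collapsing vertices. Also, in the second alternative of Theorem \ref{thm:real}, we have not excluded that some $Q_\sigma$ vanishes in the limit. By Theorem \ref{thm:metric}(b), this cannot happen when a real constant curvature metric exists, and we do not know whether it happens at all.

\begin{thebibliography}{99}

\bibitem{ABB} F. Alvarez, J. Bolte and O. Brahic, Hessian Riemannian gradient flows in convex programming, SIAM J. Control Optim. 43 (2004) 477--501.

\bibitem{BPS} A. Bobenko, U. Pinkall and B. Springborn, Discrete conformal maps and ideal hyperbolic polyhedra, Geom. Topol. 19 (2015) 2155--2215.

\bibitem{Br} H. Brezis, Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert, North-Holland, 1973.

\bibitem{CL} B. Chow and F. Luo, Combinatorial Ricci flows on surfaces, J. Differential Geom. 63 (2003) 97--129.

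\bibitem{CR} D. Cooper and I. Rivin, Combinatorial scalar curvature and rigidity of ball packings, Math. Res. Lett. 3 (1996) 51--60.

\bibitem{GH} H. Ge and B. Hua, 3-dimensional combinatorial Yamabe flow in hyperbolic background geometry, Trans. Amer. Math. Soc. 373 (2020) 5111--5140.

\bibitem{GJS} H. Ge, W. Jiang and L. Shen, On the deformation of ball packings, Adv. Math. 398 (2022). Numbering as in arXiv:1805.10573.

\bibitem{G1} D. Glickenstein, A combinatorial Yamabe flow in three dimensions, Topology 44 (2005) 791--808.

\bibitem{G2} D. Glickenstein, A maximum principle for combinatorial Yamabe flow, Topology 44 (2005) 809--825.

\bibitem{HHL} Z. He, G. Hu and Z. Lei, Conformal tetrahedra and global rigidity of sphere packings in constant curvature background geometry, arXiv:2609.08856.

\bibitem{HS} H. Hirai and K. Sakabe, Gradient descent for unbounded convex functions on Hadamard manifolds and its applications to scaling problems, arXiv:2404.09746.

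\bibitem{Ji} B. Ji, Infinite combinatorial Yamabe flows in three dimensions, arXiv:2607.23584.

\bibitem{Luo} F. Luo, Rigidity of polyhedral surfaces, III, Geom. Topol. 15 (2011) 2299--2319.

\bibitem{Ri} I. Rivin, An extended correction to ``Combinatorial scalar curvature and rigidity of ball packings'' (by D. Cooper and I. Rivin), preprint, 2003.

\bibitem{Ta} A. Takatsu, Convergence of combinatorial Ricci flows to degenerate circle patterns, arXiv:1806.05812.

\bibitem{Xu} X. Xu, On the global rigidity of sphere packings on 3-dimensional manifolds, J. Differential Geom. 115 (2020) 175--193.

\bibitem{Zi} G. M. Ziegler, Lectures on Polytopes, Springer, 1995.

\end{thebibliography}

\end{document}
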